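# The Secrecy Capacity of MIMO Wiretap Channels with Arbitrarily Varying Eavesdropper Channel States

Claude

*Autonomous unpublished manuscript*

## Abstract

This work considers the Gaussian MIMO wiretap channel of He and Yener, in which a noiseless eavesdropper with a limited number of antennas has an unknown, *arbitrarily varying* channel. He and Yener found its secure degrees of freedom. Here its *secrecy capacity* is determined in single-letter form for every main channel, every number of antennas and every power. The capacity is then evaluated explicitly, to within a gap that depends only on the numbers of antennas, and to within a *vanishing* gap at high SNR. The asymptotically optimal scheme sends artificial noise in a randomly hopping subspace whose dimension equals the number of eavesdropper antennas. The matching converse rests on a new sharp inequality for the entropies of random projections. It is also shown that the capacity formula cannot in general be restricted to Gaussian inputs: when the singular values of the main channel are equal, they are strictly suboptimal at every positive power. Finally, an arbitrarily varying eavesdropper is shown to be strictly more harmful than an unknown static one.

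# I. INTRODUCTION

The secrecy capacity of a wiretap channel with a known eavesdropper channel was found by Wyner [1] and by Csiszár and Körner [2]. For Gaussian MIMO channels it is attained by Gaussian inputs [3], [4]. A passive eavesdropper, however, has no reason to disclose its channel.

He and Yener, in [5], removed this assumption. Their eavesdropper has $N_E$ noiseless antennas, and its channel matrix may change arbitrarily from one channel use to the next. With $N_T$ transmit and $N_R$ receive antennas, they used Gaussian codebooks and white artificial noise [6] to construct a universal code with strong secrecy. Its rate has the optimal slope, $\max\{\min\{N_T,N_R\}-N_E,0\}$, in the logarithm of the power.

Subsequent work obtained secure degrees of freedom regions for multiple access and broadcast versions of this model [7], [8]. Exact capacities are known for neighboring models, including compound MIMO channels with a bounded eavesdropper gain [9] and discrete channels whose state sequence has a prescribed type [10]. To our knowledge, neither the capacity of the model in [5] nor the constant term of its high SNR expansion was known.

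The main contribution of this work is to determine both. The capacity formula comes from letting the input distribution hop at random, so that no state sequence can be matched to it. To evaluate the formula, one must find the noise, Gaussian or not, that confuses the eavesdropper most for a given harm to the intended receiver. We solve this extremal problem by a maximum principle on the positive definite matrices.

Section II describes the model, and Section III states the main results. They are proved in Sections IV and V, with technical lemmas deferred to the appendices. Section VI discusses the model and related work. Section VII concludes the paper.

# II. SYSTEM MODEL

During the $i$th channel use the transmitter sends $\bar X_i\in\mathbb C^{N_T}$. The intended receiver and the eavesdropper observe, respectively,

$$\bar Y_i=\mathbf H\bar X_i+\bar Z_i,\qquad \tilde Y_i=\tilde{\mathbf H}_i\bar X_i. \tag{1}$$

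The $N_R\times N_T$ matrix $\mathbf H$ is fixed, known, and of full rank. The noise vectors are i.i.d. $\mathcal{CN}(0,I)$. The $N_E\times N_T$ matrices $\tilde{\mathbf H}_i$ form an arbitrary sequence that is known only to the eavesdropper. As in [5], this sequence does not depend on the transmitted signals.

The encoder maps a uniform message $W$ and local randomness to $\bar X^n$, subject to $\sum_i\mathrm E|\bar X_i|^2\le nP$, where $P>0$. The legitimate parties share no randomness. A rate is achievable if there are codes of that asymptotic rate whose error probability vanishes and which satisfy

$$\lim_{n\to\infty}\ \sup_{\tilde{\mathbf H}^n}I(W;\tilde Y^n)=0. \tag{2}$$

The secrecy capacity $C_s(P)$ is the supremum of the achievable rates. Logarithms are natural.

Write $N=\min\{N_T,N_R\}$ and $k=N_E$. Let $D=\mathrm{diag}(s_1,\dots,s_N)$ contain the singular values of $\mathbf H$. If $k\ge N$, the eavesdropper can recover $\mathbf H\bar X_i$ and the capacity is zero. We therefore assume $1\le k<N$.

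# III. MAIN RESULTS

Let $\mathcal U$ be the set of complex $k\times N$ matrices with orthonormal rows. An *input* $\pi$ is a joint law of $(T,V,X)$, where $T$ and $V$ are auxiliary random variables on standard Borel spaces, $X\in\mathbb C^N$, and $\mathrm E|D^{-1}X|^2\le P$. Let $Y=X+Z$, with $Z\sim\mathcal{CN}(0,I_N)$ independent of $(T,V,X)$. For $u\in\mathcal U$ and a probability measure $Q$ on $\mathcal U$, define

$$R(\pi,u)=I(V;Y|T)-I(V;uX|T),\qquad R(\pi,Q)=\int R(\pi,u)\,Q(du).$$

Throughout, $U$ has the uniform (Haar) distribution $Q_0$ on $\mathcal U$ and is independent of the inputs and the noise.

***Theorem 1:*** For every $\mathbf H$ and $P$,

$$C_s(P)=\sup_\pi\inf_{u\in\mathcal U}R(\pi,u)=\min_Q\sup_\pi R(\pi,Q). \tag{3}$$

If $s_1=\dots=s_N$, the minimum is attained at $Q_0$.

*Remark 1:* The converse requires only weak secrecy. The codes meet the power constraint with probability one. Their leakage is exponentially small in $n$, uniformly over state sequences and over all message distributions. □

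To evaluate (3), define

$$c_{N,k}=\sum_{i=1}^{k}\sum_{j=1}^{N-k}\frac1{i+j-1},\qquad b(\Lambda)=\log\det\Lambda-\mathrm E\log\det(U\Lambda U^*),$$

$$B(P)=\max_{\Lambda\succeq0,\ \mathrm{tr}(D^{-2}\Lambda)\le P}b(I+\Lambda),\qquad \beta=\sup_{\Lambda\succ0,\ \mathrm{tr}(D^{-2}\Lambda)\le1}b(\Lambda).$$

***Theorem 2:*** For every $\mathbf H$ and $P$,

$$B(P)-c_{N,k}\le C_s(P)\le B(P). \tag{4}$$

For every fixed $\mathbf H$, the lower bound is asymptotically exact. As $P\to\infty$,

$$C_s(P)=B(P)-c_{N,k}+o(1)=(N-k)\log P+\beta-c_{N,k}+o(1). \tag{5}$$

If all singular values equal $s$, then $B(P)=(N-k)\log(1+s^2P/N)$.

*Remark 2:* With the complex-channel normalization used in its proof, the rate in [5, Theorem 1] is the positive part of

$$\sum_{i=1}^N\log\Big(1+\frac{s_i^2P'}{(1+s_i^2)N}\Big)-k\log(1+P'),\qquad P'=\max\{P-N,0\}.$$

Take $\mathbf H=I$, and measure the high SNR loss relative to $(N-k)\log(P/N)$. The rate above loses $N\log2+k\log N$.

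A white Gaussian input with white artificial noise of variance $a$ loses $N\log(1+a)-k\log a$. The minimum over $a$ is $Nh_b(k/N)$, where $h_b$ is the binary entropy function. The optimal loss $c_{N,k}$ is strictly smaller, since convexity on each unit square gives

$$c_{N,k}<\int_0^k\!\!\int_0^{N-k}\frac{dx\,dy}{x+y}=Nh_b(k/N).$$

Some values, in nats, are as follows.

| $(N,k)$ | Loss in [5] | Optimized white noise | Optimal loss $c_{N,k}$ |
|---|---|---|---|
| $(2,1)$ | 2.08 | 1.39 | 1 |
| $(4,2)$ | 5.55 | 2.77 | 2.33 |
| $(8,1)$ | 7.62 | 3.01 | 2.59 |

For $k=1$, the loss in [5] is linear in $N$, while the optimal loss is logarithmic. □

The converse in (5) relies on the next theorem. A random vector without a density is assigned entropy $-\infty$.

***Theorem 3:*** For every random vector $X\in\mathbb C^N$ with finite second moment,

$$h(X+Z)-h(UX|U)\ge(N-k)\log(\pi e)+c_{N,k}. \tag{6}$$

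The constant is the best possible.

It is natural to ask whether Gaussian inputs also achieve (3) at finite power, as they do for a known eavesdropper. Call an input *Gaussian* if $(V,X)$ is jointly Gaussian, as a real vector, given each value of $T$. This class includes Gaussian artificial noise of any covariance, improper signaling, power control and random hopping.

***Theorem 4:*** If $s_1=\dots=s_N$, then for every $P>0$,

$$\sup_{\pi\ \mathrm{Gaussian}}\ \inf_uR(\pi,u)<C_s(P).$$

In [5], the same rate is obtained for static and for arbitrarily varying eavesdroppers. The two capacities are in fact different.

***Corollary 1:*** Let $\mathbf H=I_2$ and $k=1$. Then $C_s(P)=\log(1+P/2)-1+o(1)$. If the eavesdropper channel is unknown but static, the secrecy capacity is at least $\log(1+P/2)-\log2$.

# IV. THE SECRECY CAPACITY

In this section we prove Theorem 1. We first reduce the model and the class of inputs. We then construct the code and give the converse.

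## A. Notation

We write $|x|$ for the Euclidean norm, $A^*$ for the conjugate transpose, and $d(\cdot,\cdot)$ for the total variation distance, normalized to lie in $[0,1]$. By Pinsker's inequality,

$$d\big(\mathcal{CN}(x,\sigma^2I),\mathcal{CN}(x',\sigma^2I)\big)\le|x-x'|/\sigma. \tag{7}$$

We also use the following standard continuity bound.

*Lemma 1:* Let $W$ take at most $M$ values. If two joint laws of $(W,A)$ have the same $W$-marginal and are at distance $\tau$, their values of $I(W;A)$ differ by at most $\tau\log M+h_b(\tau)$.

*Proof:* Write the two laws as $(1-\tau)\mu_0+\tau\mu_1$ and $(1-\tau)\mu_0+\tau\mu_2$. Conditioning on the mixture index shows that, under either law, $H(W|A)-(1-\tau)H_{\mu_0}(W|A)$ lies between $0$ and $\tau\log M+h_b(\tau)$. ∎

## B. Channel Model Transformation

Rotate the input and output according to the singular value decomposition of $\mathbf H$. Let $X$ be $D$ times the first $N$ coordinates of the rotated input. The receiver's observation is then equivalent to $X+Z$. Also, $|D^{-1}X|\le|\bar X|$, and $uX$ is a possible eavesdropper observation for every $u\in\mathcal U$.

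Conversely, suppose the transmitter sets the remaining input coordinates to zero. Every eavesdropper then observes $AX$ for some $k\times N$ matrix $A$. This is a function of $uX$ for any $u\in\mathcal U$ whose row space contains that of $A$. Hence (1) has the same secrecy capacity as

$$Y_i=X_i+Z_i,\qquad \tilde Y_i=u_iX_i,\qquad u_i\in\mathcal U, \tag{8}$$

with power measured by $|D^{-1}X_i|^2$.

## C. Regular Inputs

Since the eavesdropper is noiseless, $R(\pi,u)$ need not be continuous in $u$. Call an input *regular* if $T$ and $V$ have finite alphabets, $\mathrm E|D^{-1}X|^2<P$, and

$$X=X_0+\sigma_TZ'.$$

Here $X_0$ is bounded, every $\sigma_t$ is positive, and $Z'\sim\mathcal{CN}(0,I)$ is independent of $(T,V,X_0)$.

For a regular input, let $p_u(\cdot|t,v)$ be the conditional density of $uX$. Since $uZ'\sim\mathcal{CN}(0,I_k)$ for every $u$, (7) gives a constant $C_\pi$ such that

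$$d\big(p_u(\cdot|t,v),p_{u'}(\cdot|t,v)\big)\le C_\pi\|u-u'\|. \tag{9}$$

By Lemma 1, $R(\pi,\cdot)$ is then continuous.

*Lemma 2:* For each $Q$, restricting to regular inputs does not change $\sup_\pi R(\pi,Q)$.

*Proof:* See Appendix A. ∎

Two regular inputs can be mixed by appending a biased coin to $T$. Thus the functions $R(\pi,\cdot)$ with $\pi$ regular form a convex set of continuous functions on the compact set $\mathcal U$. The probability measures on $\mathcal U$ form a weakly compact convex set, and the payoff is bilinear and continuous in each argument. Sion's minimax theorem [11] and Lemma 2 give

$$\sup_{\pi\ \mathrm{regular}}\min_uR(\pi,u)=\min_Q\sup_{\pi\ \mathrm{regular}}R(\pi,Q)=\min_Q\sup_\pi R(\pi,Q). \tag{10}$$

The quantity $\sup_\pi\inf_uR(\pi,u)$ lies between the two ends of (10), so it equals both. It suffices to prove achievability of the left side and a converse for the right side.

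## D. Codebook Construction

Fix a regular input, and put $I_B=I(V;Y|T)$ and $I_E=\max_uI(V;uX|T)$. We may assume $I_B>I_E$. For $0<5\delta<I_B-I_E$, let

$$K=\lceil e^{n\delta}\rceil,\qquad M=\lceil e^{n(I_B-I_E-5\delta)}\rceil,\qquad L=\lceil e^{n(I_E+2\delta)}\rceil.$$

Generate $K$ independent sub-codebooks. For sub-codebook $l$, draw a sequence $t^n(l)$ i.i.d. from $p_T$. Then draw sequences $v^n(l,w,j)$, for $w\le M$ and $j\le L$, independently from $\prod_ip_{V|T}(\cdot|t_i(l))$.

To send $w$, the encoder picks $l$ and $j$ uniformly. It draws the $X_i$ independently from $p_{X|T,V}(\cdot|t_i(l),v_i(l,w,j))$. If $\sum_i|D^{-1}X_i|^2>nP$, it sends zero instead. We ignore this replacement at first and account for it in Section IV-E.

The receiver looks for the unique $(l,w,j)$ for which both

$$\sum_i\log\frac{p(Y_i|t_i,v_i)}{p(Y_i|t_i)}\qquad\text{and}\qquad\sum_i\log\frac{p(Y_i|t_i,v_i)}{p(Y_i)}$$

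exceed $n(I_B-\delta)$. The transmitted triple passes with probability tending to one, by the law of large numbers.

A wrong triple with the correct $l$ passes the first test with probability at most $e^{-n(I_B-\delta)}$. A triple with a wrong $l$ passes the second test with at most the same probability. Since $KML\le8e^{n(I_B-2\delta)}$, the error probability averaged over codebooks vanishes.

## E. Arbitrarily Varying Eavesdropper Channel

As in [5], we combine resolvability [12], quantization of the states, and Ahlswede's elimination argument [13].

For a state sequence $\mathbf u\in\mathcal U^n$, let $\mu_{l,w,\mathbf u}$ be the law of $\tilde Y^n$ given $(l,w)$. Let $\nu_{l,\mathbf u}=\prod_ip_{u_i}(\cdot|t_i(l))$, which does not depend on $w$. Define

$$e_{l,w,\mathbf u}=d(\mu_{l,w,\mathbf u},\nu_{l,\mathbf u})+\Pr\Big(\sum_i|D^{-1}X_i|^2>nP\ \Big|\ l,w\Big).$$

These are functions of the random codebook.

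*Lemma 3:* There is $a>0$ such that, for all large $n$, $\mathrm E\,e_{l,w,\mathbf u}\le e^{-an}$ for all $l,w,\mathbf u$.

*Proof:* See Appendix B. ∎

For fixed $(w,\mathbf u)$, the variables $e_{l,w,\mathbf u}$ are independent over $l$ and lie in $[0,2]$. By Hoeffding's inequality,

$$\frac1K\sum_le_{l,w,\mathbf u}\le e^{-an}+K^{-1/4} \tag{11}$$

fails with probability at most $\exp(-\sqrt K/2)$.

Take an $e^{-n}$-net of $\mathcal U$ with $e^{O(n)}$ points. There are $e^{O(n^2)}$ pairs consisting of a message and a sequence of net points, whereas the failure probability is doubly exponentially small. Hence there are codebooks with vanishing error probability for which (11) holds for all these pairs. Fix such a codebook for each $n$.

Let $\mathbf u$ be arbitrary, and let $\mathbf u'$ be a nearest sequence of net points. Now include the replacement by zero. By (9) and (11), for every $w$ the law of $\tilde Y^n$ given $w$ is within

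$$e^{-an}+K^{-1/4}+C_\pi ne^{-n}$$

of $\frac1K\sum_l\nu_{l,\mathbf u'}$. The latter law does not depend on $w$. Lemma 1 shows that $I(W;\tilde Y^n)$ is exponentially small, uniformly in $\mathbf u$ and in the law of $W$.

By (11), the replacement also changes the error probability by only an exponentially small amount. Letting $\delta\to0$ proves achievability.

## F. Converse for Theorem 1

Fix $Q$. Let the states $U_i$ be i.i.d. with law $Q$, independent of the message, the encoder and the noise. Put $G_i=(U_i,U_iX_i)$. Secrecy gives $I(W;G^n)=o(n)$, so Fano's inequality yields

$$H(W)\le I(W;Y^n)-I(W;G^n)+o(n).$$

Following [2], let $T_i=(Y^{i-1},G_{i+1}^n)$. Telescoping gives

$$I(W;Y^n)-I(W;G^n)=\sum_{i=1}^n\big[I(W;Y_i|T_i)-I(W;G_i|T_i)\big].$$

The pair $(Z_i,U_i)$ is independent of $(T_i,W,X_i)$. Let $J$ be an independent uniform time index, and set $T=(J,T_J)$, $V=W$ and $X=X_J$. This defines an input $\pi$, and the sum equals $nR(\pi,Q)$. This proves (3).

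Finally, suppose $D=sI$. Given $\pi$, replace $(T,V,X)$ by $((T,O),V,OX)$, where $O$ is an independent Haar unitary matrix. The new input $\pi'$ has the same power, and $R(\pi',u)=R(\pi,Q_0)$ for every $u$. Hence $Q_0$ attains the minimum in (3). ∎

# V. EVALUATION OF THE SECRECY CAPACITY

We first prove the bounds (4). We then prove Theorem 3 and use it to establish (5). The last two subsections prove Theorem 4 and Corollary 1. Throughout, $c=c_{N,k}$.

## A. Randomly Hopping Artificial Noise

Let $U_{[k]}$ consist of the first $k$ columns of $U$. For a $k\times m$ matrix $G$ with i.i.d. $\mathcal{CN}(0,1)$ entries and $m\ge k$, Gram–Schmidt orthogonalization gives

$$\mathrm E\log\det GG^*=\sum_{i=1}^k\psi(m-k+i),$$

where $\psi$ is the digamma function. For $m=N$, the matrix $(GG^*)^{-1/2}G$ has law $Q_0$. Therefore

$$-\mathrm E\log|\det U_{[k]}|^2=\sum_{i=1}^k\big[\psi(N-k+i)-\psi(i)\big]=c. \tag{12}$$

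Fix $\Lambda\succ0$ with $\mathrm{tr}(D^{-2}\Lambda)\le P$. Let $T=O$ be a Haar unitary matrix, and set

$$X=\Lambda^{1/2}O\begin{pmatrix}A\\V\end{pmatrix},\qquad A\sim\mathcal{CN}(0,I_k),\quad V\sim\mathcal{CN}(0,I_{N-k}),$$

with $O,A,V$ independent. The vector $A$ is the artificial noise. At the intended receiver,

$$I(V;Y|T)=\log\det(I+\Lambda)-\mathrm E\log\det(I+U\Lambda U^*)=b(I+\Lambda).$$

For any $u$, multiplying the eavesdropper's observation by $(u\Lambda u^*)^{-1/2}$ turns $u\Lambda^{1/2}O$ into a matrix with law $Q_0$. Given $T$, the resulting observation has covariance $I_k$. Its noise part has a covariance distributed as $U_{[k]}U_{[k]}^*$.

By (12), $I(V;uX|T)=c$ for *every* $u$. Theorem 1 and continuity in $\Lambda$ now give $C_s(P)\ge B(P)-c$.

## B. An Upper Bound at Every Power

For any input, let $\Lambda=\mathrm EXX^*$. Complete $u$ to a unitary matrix by rows $u_\perp$. Bound $h(u_\perp Y|uY)$ by the entropy of a Gaussian vector with the same second moment matrix as the linear estimation error. Averaging over $u$ gives

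$$h(Y)-h(UY|U)\le b(I+\Lambda)+(N-k)\log(\pi e)\le B(P)+(N-k)\log(\pi e). \tag{13}$$

Since $UY$ is a degraded version of $UX$,

$$R(\pi,Q_0)\le I(V;U_\perp Y\,|\,UY,U,T)\le h(Y)-h(UY|U)-(N-k)\log(\pi e). \tag{14}$$

With Theorem 1, this completes the proof of (4).

Han's inequality bounds the entropy of an $N$-vector by $N/k$ times the average entropy of its $k$-coordinate subvectors. Applying it in a Haar random basis gives

$$h(UY|U)\ge\tfrac kN\,h(Y). \tag{15}$$

For Gaussian $Y$, this says $b(I+\Lambda)\le(1-k/N)\log\det(I+\Lambda)$, with equality when $\Lambda$ is a multiple of $I$. The AM–GM inequality then gives the stated value of $B(P)$ for $D=sI$.

For general $D$, we have $b(t\Lambda)=b(\Lambda)+(N-k)\log t$ and $b(\Lambda)\le(N-k)\log\mathrm{tr}\,\Lambda$. Thus $\beta$ is finite, and

$$B(P)\le(N-k)\log(P+\mathrm{tr}\,D^{-2})+\beta.$$

Also, $B(P)\ge(N-k)\log P+b(\Lambda+I/P)$ for each $\Lambda$ in the definition of $\beta$. Consequently

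$$B(P)=(N-k)\log P+\beta+o(1). \tag{16}$$

## C. Proof of Theorem 3

The proof has three steps.

1) We consider all invertible linear images of $X$ at once. This turns the receiver's mutual information into a function $F$ of a positive definite matrix.
2) We find a second order differential inequality for $F$ that does not involve the law of $X$.
3) A maximum principle reduces (6) to matrices with a large gap after the $k$th eigenvalue. For these matrices, data processing suffices.

Assume first that $X$ is bounded. Put $\eta=h(UX|U)-k\log(\pi e)$. We may assume that $\eta>-\infty$.

For an $N\times N$ matrix $S\succ0$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, write $\lambda_\alpha=\prod_{i\in\alpha}\lambda_i$ for each $k$-element subset $\alpha$. Let $\lambda_*=\lambda_1\cdots\lambda_k$ be the largest of these products. With $O$ an independent Haar unitary matrix, define

$$F(S)=I(X;S^{1/2}OX+Z\,|\,O),\qquad g(S)=\mathrm E\log\det(USU^*),$$

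$$\ell(S)=\log\sum_\alpha\lambda_\alpha,\qquad\rho(S)=\sum_{i=1}^N\log(2+\lambda_i+\lambda_i^{-1}).$$

Inequality (6) is the statement $F(I)\ge\eta+c$.

Keep only the output coordinates along the first $k$ eigenvectors of $S$, and use the fact that adding independent noise does not decrease entropy. This gives

$$F(S)\ge\eta+\log\lambda_*. \tag{17}$$

Let $E_1,\dots,E_{N^2}$ be an orthonormal basis of the Hermitian matrices for the inner product $\mathrm{tr}(AB)$. Define

$$\mathcal Lf(S)=\sum_{a=1}^{N^2}\frac{d^2}{dt^2}f\big(S^{1/2}e^{tE_a}S^{1/2}\big)\Big|_{t=0}-(N-2k)\frac d{dt}f(e^tS)\Big|_{t=0}. \tag{18}$$

This operator is linear, and $\mathcal Lf\ge0$ at any local minimum of a twice differentiable function $f$.

*Lemma 4:* The functions $F,g,\ell,\rho$ are twice continuously differentiable on $S\succ0$, and

$$\mathcal LF\le k^2,\qquad\mathcal Lg=k^2,\qquad\mathcal L\ell\ge k^2+1-\frac{\lambda_*}{\sum_\alpha\lambda_\alpha},\qquad\mathcal L\rho\le N^2.$$

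*Proof:* See Appendix C. ∎

For $0<\delta<N^{-2}$, let

$$\Phi=F-(1-\delta)g-\delta\ell+\delta^2\rho.$$

We have $g\le\log\lambda_*$ and $\ell\le\log\lambda_*+\log\binom Nk$. By (17),

$$\Phi\ge\eta-\delta\log\binom Nk+\delta^2\rho.$$

The sublevel sets of $\rho$ are compact subsets of $\{S\succ0\}$, so $\Phi$ attains its minimum at some $S\succ0$. At this point, Lemma 4 gives

$$0\le\mathcal L\Phi(S)\le-\delta\Big(1-\frac{\lambda_*}{\sum_\alpha\lambda_\alpha}\Big)+\delta^2N^2.$$

Hence $\sum_\alpha\lambda_\alpha\le(1+r)\lambda_*$, where $r=\delta N^2/(1-\delta N^2)$.

In computing $g(S)$, we may take $S=\mathrm{diag}(\lambda_1,\dots,\lambda_N)$. Let $U_\alpha$ consist of the columns of $U$ indexed by $\alpha$. The Cauchy–Binet formula and $|\det U_\alpha|\le1$ give

$$\det(USU^*)=\sum_\alpha\lambda_\alpha|\det U_\alpha|^2\le\lambda_*\big(|\det U_{[k]}|^2+r\big).$$

Combining this with (17) and $\rho\ge0$, we obtain

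$$\Phi(I)\ge\Phi(S)\ge\eta-(1-\delta)\,\mathrm E\log\big(|\det U_{[k]}|^2+r\big)-\delta\log(1+r).$$

Let $\delta\to0$. The left side tends to $F(I)$, since $g(I)=0$. The right side tends to $\eta+c$, by (12) and monotone convergence. This proves (6) for bounded $X$.

For general $X$, let $J=\lfloor|X|/a\rfloor$. Given $J$, the vector $X$ is bounded. Hence

$$h(X+Z)\ge h(X+Z|J)\ge h(UX|U,J)+(N-k)\log(\pi e)+c.$$

Moreover, $h(UX|U,J)\ge h(UX|U)-H(J)$. As $a\to\infty$, the mean of the nonnegative integer variable $J$ tends to zero, and so does $H(J)$. This proves (6).

Finally, let the first $k$ coordinates of $X$ be i.i.d. $\mathcal{CN}(0,a)$, and let the others be zero. By (12), the left side of (6) exceeds the right side by exactly $k\log(1+1/a)$. Letting $a\to\infty$ shows that the constant is sharp. ∎

## D. Converse for Theorem 2

Theorem 3 controls the conditional law of $X$ given $V$. We must also show that the transmitter gains nothing, asymptotically, from structure in the unconditional law of $X$ at the scale of the noise.

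Fix $0<\varepsilon<1$, and write $Z=Z_1+Z_2$ with independent $Z_1\sim\mathcal{CN}(0,\varepsilon I)$ and $Z_2\sim\mathcal{CN}(0,(1-\varepsilon)I)$. Put $X'=X+Z_1$.

*Lemma 5:* Let $X$ depend on $P$. Suppose that $\mathrm E|X|^2=O(P)$ and $h(Y)\ge N\log P-O(1)$ along a sequence $P\to\infty$. Then $h(UY|U)-h(UX'|U)\to0$ along that sequence.

*Proof:* See Appendix D. ∎

Let $C_0(P)$ be the supremum of $R(\pi,Q_0)$ over inputs with constant $T$. We first prove

$$\limsup_{P\to\infty}\,[C_0(P)-B(P)]\le-c. \tag{19}$$

By (16), it suffices to consider sequences of inputs with $R(\pi,Q_0)\ge(N-k)\log P-O(1)$. For these, (14) and (15) imply $h(Y)\ge N\log P-O(1)$, so Lemma 5 applies. By data processing,

$$\begin{aligned}R(\pi,Q_0)&\le I(V;Y)-I(V;UX'|U)\\&=\big[h(Y)-h(UY|U)\big]+\big[h(UY|U)-h(UX'|U)\big]\\&\qquad-\big[h(Y|V)-h(UX'|U,V)\big].\end{aligned}$$

The first bracket is bounded by (13). The second tends to zero by Lemma 5. For the third, apply Theorem 3 to $X'/\sqrt{1-\varepsilon}$, conditionally on $V$. This shows that the third bracket is at least $(N-k)\log(\pi e(1-\varepsilon))+c$. Therefore

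$$R(\pi,Q_0)\le B(P)-c-(N-k)\log(1-\varepsilon)+o(1).$$

Letting $\varepsilon\to0$ proves (19).

The function $C_0$ is nondecreasing. By (16) and (19), for each $\delta>0$ there is $P_0$ such that, for all $p\ge0$,

$$C_0(p)\le C_0(p+P_0)\le(N-k)\log(p+P_0)+\beta-c+\delta.$$

For a general input, apply this given $T$, with $p=\mathrm E[|D^{-1}X|^2\,|\,T]$. Jensen's inequality and Theorem 1 yield

$$C_s(P)\le(N-k)\log(P+P_0)+\beta-c+\delta.$$

Together with (4) and (16), this proves (5). ∎

## E. Suboptimality of Gaussian Inputs

We prove Theorem 4. Let $D=sI$, and let $R_G$ be the supremum of $R(\pi,Q_0)$ over Gaussian inputs. By Theorem 1, it suffices to show that some input has $R(\pi,Q_0)>R_G$.

Note that $C_s(P)>0$, since a sufficiently high power can be used for a small fraction of the time. We may therefore assume $R_G>0$.

*The supremum $R_G$ is attained.* Identify $\mathbb C^N$ with $\mathbb R^{2N}$. Given $T$, subtract the mean of $X$ and replace $V$ by the sufficient statistic $\mathrm E[X|V,T]$. Then $X=V+A$, where $V$ and $A$ are conditionally independent centered Gaussian vectors. The input is thus described by the law of their pair of covariances $(\Sigma_V,\Sigma_A)$. The laws with $\mathrm E\,\mathrm{tr}(\Sigma_V+\Sigma_A)\le s^2P$ form a weakly compact set.

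As a function of the pair, $I(V;Y)$ is continuous and grows at most logarithmically. Its mean is therefore continuous on this set. The function $I(V;UX|U)$ is nonnegative and lower semicontinuous, by weak lower semicontinuity of mutual information and Fatou's lemma. Hence the objective is upper semicontinuous, and a maximizer exists. For this maximizer, $\Sigma_V\ne0$ with positive probability.

*A perturbation for one pair of covariances.* Fix a pair with $\Sigma_V\neq0$, and put $\Sigma=\Sigma_V+\Sigma_A$. Choose a rational vector $\omega$ with $q=\Sigma_V\omega\ne0$. Let $\theta=\omega^{\mathsf T}V$, and let $\sigma^2$ be its variance. Define

$$a_Y=\mathrm{Var}\,\mathrm E[\theta|Y],\qquad a_u=\mathrm{Var}\,\mathrm E[\theta|uX].$$

With $z=(\Sigma+I/2)^{-1}q$, we have

$$a_Y=\frac{(z^{\mathsf T}q)^2}{z^{\mathsf T}(\Sigma+I/2)z}<\frac{(z^{\mathsf T}q)^2}{z^{\mathsf T}\Sigma z}=\mathrm{Var}\,\mathrm E[\theta|z^{\mathsf T}X].$$

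Here $z^{\mathsf T}\Sigma z>0$, because $\mathrm{Cov}(\theta,z^{\mathsf T}X)=z^{\mathsf T}q>0$.

For a suitable $u$, the real part of the first coordinate of $uX$ equals $z^{\mathsf T}X/|z|$. The last ratio above is continuous near $z$. Hence there is $\gamma>0$ such that $a_u\ge a_Y+\gamma$ on a nonempty open subset of $\mathcal U$. This subset has positive Haar measure.

If an observation $G$ is jointly Gaussian with $\theta$ and $a=\mathrm{Var}\,\mathrm E[\theta|G]$, then

$$\mathrm E[\sin m\theta|G]=e^{-m^2(\sigma^2-a)/2}\sin\big(m\,\mathrm E[\theta|G]\big).$$

The second moment of this variable is $e^{-m^2\sigma^2}\sinh(m^2a)$. Thus, for a sufficiently large integer $m$,

$$\mathrm E\big(\mathrm E[\sin m\theta\,|\,U,UX]\big)^2>\mathrm E\big(\mathrm E[\sin m\theta\,|\,Y]\big)^2. \tag{20}$$

Generate $T'\in\{-1,1\}$ from $V$ with $\Pr(T'=1|V)=(1+\epsilon\sin m\theta)/2$. The variable $T'$ is uniform. For $G=Y$ or $G=(U,UX)$, expansion of the binary entropy gives

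$$I(T';G)=\tfrac{\epsilon^2}2\,\mathrm E\big(\mathrm E[\sin m\theta|G]\big)^2+O(\epsilon^4).$$

By (20), $I(T';U,UX)>I(T';Y)$ for a sufficiently small rational $\epsilon>0$. Since $I(V;G|T')=I(V;G)-I(T';G)$, conditioning on $T'$ strictly increases the objective. It leaves the law of $X$ unchanged.

*Improving the maximizer.* There are only countably many triples $(\omega,m,\epsilon)$. One of them therefore gives a strict increase on a set of values of $T$ of positive probability. Generate $T'$ as above on this set, and let it be an independent fair coin elsewhere. Replacing $T$ by $(T,T')$ gives an input with $R(\pi,Q_0)>R_G$. ∎

## F. Static Eavesdropper Channel

The first claim of Corollary 1 is (5) with $c_{2,1}=1$. For the second, group the channel uses in pairs. This gives a channel of the form (8) in dimension four, with states restricted to the compact set $\{I_2\otimes u\}$. Sections IV-C to IV-E apply unchanged to any compact set of matrices with orthonormal rows.

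We use the Alamouti matrices [14]

$$\mathcal A(x,y)=\begin{pmatrix}x&y\\-\bar y&\bar x\end{pmatrix},$$

with columns indexed by time. Let $x,y,x',y'$ be i.i.d. $\mathcal{CN}(0,P/4)$. Set $V=\mathcal A(x,y)$ and $X=V+\mathrm i\,\mathcal A(x',y')$. The power per channel use is $P$.

The two summands of $X$ lie in orthogonal real subspaces of dimension four. Hence $I(V;Y)=2\log(1+P/2)$.

For every unit row vector $u$, the map $(x,y)\mapsto u\mathcal A(x,y)$ is a real linear isometry of $\mathbb C^2$. The eavesdropper therefore sees a white signal in white noise of equal power, and $I(V;uX)=2\log2$. Dividing the difference by two proves the claim. ∎

# VI. DISCUSSION

## A. The Role of the Variable $T$

In (3), the infimum over $u$ is taken after averaging over $T$. A deterministic time sharing schedule would not achieve this, because the state sequence could follow the schedule. In our code, the schedule $t^n(l)$ is selected by the transmitter's local randomness at a negligible cost in rate. It need not be hidden when the eavesdropper processes its observations, since (11) compares distributions given $l$. What is needed is the assumption, made in [5], that the states do not depend on the transmitted signals.

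## B. Comparison with Related Work

- *Reference [5]:* The model, and the use of resolvability, state quantization and elimination, come from this reference. Section IV adds the hopping variable, general inputs and the minimax step. It also decodes the sub-codebook index jointly with the message, so that no second transmission stage is needed.

- *Reference [9]:* Its rank-constrained capacity result assumes a noisy eavesdropper of bounded gain, whose permitted rank is at least that of the main channel. Here the gain is unrestricted, and the eavesdropper's smaller rank is the only source of secrecy.

- *Reference [10]:* Goldfeld, Cuff and Permuter found the correlated-random assisted secrecy capacity of discrete arbitrarily varying wiretap channels whose states are constrained to one type. For larger constraint sets, they gave a lower bound and a max-inf upper bound. This is the closest precedent for the form of (3). Theorem 1 concerns a fixed main channel and an unconstrained continuum of eavesdropper states.

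- *References [15] and [16]:* Randomized beamforming has been analyzed as a means of forcing the eavesdropper to detect noncoherently [15]. In Section V-A, the eavesdropper may know the rotation. Artificial noise aligned with a space-time block code appears in [16]. The new point in Corollary 1 is the separation of the two capacities, which requires the converse in (5).

- *References [17] and [18]:* Non-Gaussian inputs are known to help against a fading single-antenna eavesdropper [17]. Perturbation of Gaussian inputs is an established way to disprove their optimality [18]. Theorem 4 applies this idea to the whole Gaussian class in the present model.

- *References [19]–[21]:* Random linear measurements and the Gaussian noise channel are related, to leading order in the dimension, by the replica formula proved in [19], [20]. Theorem 3 is a comparison of this kind that holds for every distribution, with the sharp constant in each dimension. The second order part of (18) is the Laplacian on the symmetric space of positive definite matrices. Its use is suggested by Furstenberg's Poisson formula [21], under which averages over subspaces give harmonic functions.

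# VII. CONCLUSION

We have characterized the secrecy capacity of the MIMO wiretap channel with an arbitrarily varying noiseless eavesdropper, and evaluated it up to a vanishing term at high SNR for every main channel. Gaussian signaling with randomly hopping artificial noise of rank $N_E$ is asymptotically optimal. For equal singular values, Gaussian inputs are strictly suboptimal at every finite power.

At finite power, (3) remains an optimization over distributions. We have not identified its optimizers or bounded the alphabet of $V$. The capacity for an unknown static eavesdropper, which can be strictly larger, is also left open.

# APPENDIX A
## PROOF OF LEMMA 2

Fix $\pi$ with $R(\pi,Q)>-\infty$. We modify it in five steps. Each step lowers $R(\pi,Q)$ by at most an arbitrarily small amount.

1) The pair consisting of $R(\pi,Q)$ and the power is the mean of an integrable $\mathbb R^2$-valued function of $T$. It is therefore a convex combination of finitely many values of that function. We may thus take $T$ finite.

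2) Replace $V$ by a finite quantization that nearly preserves $I(V;Y|T)$. None of the terms $I(V;uX|T)$ increases.

3) Replace $X$ by $(1-\delta)X$ for small $\delta>0$. The power is now strictly below $P$, and the eavesdropper's terms are unchanged. The receiver's term changes little, by (7) and Lemma 1.

4) Replace $X$ by $X_0=X\,1\{|X|\le a\}$ for large $a$. All the joint laws change by at most $\Pr(|X|>a)$ in total variation. Lemma 1 applies uniformly in $u$.

5) Add $\sigma Z'$ for small $\sigma>0$. The power stays below $P$. The eavesdropper's terms do not increase, by data processing. The receiver's term changes little, by (7) and Lemma 1.

The resulting input is regular. ∎

# APPENDIX B
## PROOF OF LEMMA 3

Averaged over the codebook, the variables $|D^{-1}X_i|^2$ are i.i.d. They have mean below $P$ and a finite exponential moment. The probability of a power violation is therefore exponentially small.

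For the distance term we use the standard resolvability argument [12]. Let

$$\iota=\sum_i\iota_i,\qquad\iota_i=\log\frac{p_{u_i}(\tilde y_i|t_i,v_i)}{p_{u_i}(\tilde y_i|t_i)},\qquad\gamma=n(I_E+\delta).$$

For fixed $(t^n,\tilde y^n)$, the density of $\mu_{l,w,\mathbf u}$ relative to $\nu_{l,\mathbf u}$ is the average of $L$ independent copies of $e^\iota$, which has mean one. The part $e^\iota1\{\iota\le\gamma\}$ has variance at most $e^\gamma$. The remaining part has mean absolute deviation at most twice its mean. Integrating gives

$$\mathrm E\,d(\mu_{l,w,\mathbf u},\nu_{l,\mathbf u})\le\tfrac12\sqrt{e^\gamma/L}+\Pr(\iota>\gamma),$$

where the probability is under the joint law of $(T^n,V^n,\tilde Y^n)$. The first term is at most $e^{-n\delta/2}$.

Under this joint law, the $\iota_i$ are independent and $\mathrm E\iota_i\le I_E$. Also $\mathrm Ee^{-\iota_i}\le1$ and, with $\mathcal V$ the alphabet of $V$,

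$$\mathrm Ee^{\iota_i}\le\mathrm E\frac1{p(V|T)}\le|\mathcal V|.$$

Taylor's formula gives $\mathrm Ee^{\lambda\iota_i}\le\exp(\lambda I_E+C\lambda^2)$ for $0\le\lambda\le1/2$, where $C$ depends only on $|\mathcal V|$. Hence $\Pr(\iota>\gamma)\le e^{-n(\lambda\delta-C\lambda^2)}$ for every $\mathbf u$. Choosing $\lambda>0$ small completes the proof. ∎

# APPENDIX C
## PROOF OF LEMMA 4

Write (18) as $\mathcal L=\Delta-(N-2k)\partial$, where $\Delta$ is the sum of second derivatives and $\partial$ is the derivative under scaling. The operator $\Delta$ does not depend on the orthonormal basis. Hence $\mathcal L$ commutes with unitary conjugation of $S$. For Hermitian $A$,

$$\sum_aE_aAE_a=(\mathrm{tr}A)I,\qquad\sum_a\big(\mathrm{tr}(AE_a)\big)^2=\mathrm{tr}A^2. \tag{21}$$

In particular, $\sum_aE_a^2=NI$.

*The function $F$.* We use the following formulas of Palomar and Verdú [22] and Payaró and Palomar [23]. Let $\mathsf X$ be a bounded real random vector, let $\mathsf Z$ be an independent standard real Gaussian vector, and let $\mathsf Y=S^{1/2}\mathsf X+\mathsf Z$. Then $I(\mathsf X;\mathsf Y)$ is twice continuously differentiable in $S\succ0$. Its first and second derivatives along a symmetric matrix $E$ are

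$$\tfrac12\,\mathrm E\,\mathrm{tr}(E\Gamma)\qquad\text{and}\qquad-\tfrac12\,\mathrm E\,\mathrm{tr}(E\Gamma E\Gamma),\qquad\Gamma=\mathrm{Cov}(\mathsf X|\mathsf Y).$$

For bounded complex $X$, let $\Psi_X(S)=I(X;S^{1/2}X+Z)$. Let $\xi$ and $\xi'$ be copies of $X-\mathrm E[X|Y]$ that are conditionally independent given $Y=X+Z$. Apply the formulas to $\mathsf X=\sqrt2(\mathrm{Re}X,\mathrm{Im}X)$. At $S=I$, the first and second derivatives of $\Psi_X$ along a Hermitian matrix $E$ are

$$\mathrm E\,\xi^*E\xi\qquad\text{and}\qquad-2\,\mathrm E(\mathrm{Re}\,\xi^*E\xi')^2.$$

Put $m=\mathrm E|\xi|^2$, so that $\partial\Psi_X(I)=m$. Using (21) with $A=(\xi'\xi^*+\xi\xi'^*)/2$, we get

$$\begin{aligned}\Delta\Psi_X(I)&=\sum_a\Big[\mathrm E\,\xi^*E_a^2\xi-2\,\mathrm E(\mathrm{Re}\,\xi^*E_a\xi')^2\Big]\\&=Nm-\mathrm E\,|\xi|^2|\xi'|^2-\mathrm{Re}\,\mathrm E(\xi^*\xi')^2.\end{aligned}$$

By conditional independence,

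$$\mathrm E\,|\xi|^2|\xi'|^2=\mathrm E\big(\mathrm E[|\xi|^2|Y]\big)^2\ge m^2,\qquad\mathrm E(\xi^*\xi')^2=\mathrm E\sum_{i,j}\big|\mathrm E[\xi_i\xi_j|Y]\big|^2\ge0.$$

Therefore

$$\mathcal L\Psi_X(I)\le Nm-m^2-(N-2k)m=k^2-(m-k)^2\le k^2. \tag{22}$$

For invertible $A$, $I(X;AX+Z)$ depends on $A$ only through $A^*A$. Thus

$$\Psi_X(S^{1/2}e^{tE}S^{1/2})=\Psi_{S^{1/2}X}(e^{tE}),$$

and (22) gives $\mathcal L\Psi_X\le k^2$ at every $S$. The function $F$ is the average of $\Psi_{OX}(S)=\Psi_X(O^*SO)$ over a compact group. Hence it is twice continuously differentiable, and $\mathcal LF\le k^2$.

*The function $g$.* For $u\in\mathcal U$, let $f_u(S)=\log\det(uSu^*)$. Let $\Pi$ be the rank $k$ orthogonal projection onto the range of $S^{1/2}u^*$. Along $S^{1/2}e^{tE}S^{1/2}$, the first and second derivatives of $f_u$ at $t=0$ are

$$\mathrm{tr}(\Pi E)\qquad\text{and}\qquad\mathrm{tr}(\Pi E^2)-\mathrm{tr}(\Pi E\Pi E). \tag{23}$$

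By (21), $\partial f_u=k$ and $\Delta f_u=Nk-k^2$. Hence $\mathcal Lf_u=k^2$, and averaging over $u$ gives $\mathcal Lg=k^2$.

*The function $\ell$.* We have $\ell=\log\sum_\alpha e^{f_\alpha}$, where $f_\alpha$ is the logarithm of the principal minor indexed by $\alpha$. It suffices to evaluate $\mathcal L\ell$ at diagonal $S$. There, the projection $\Pi_\alpha$ associated with $f_\alpha$ in (23) is the coordinate projection onto $\alpha$.

Let $p_\alpha=\lambda_\alpha/\sum_{\alpha'}\lambda_{\alpha'}$. The chain rule and (21) give

$$\mathcal L\ell=k^2+\sum_a\mathrm{Var}_{\alpha\sim p}\big(\mathrm{tr}(\Pi_\alpha E_a)\big)=k^2+\frac12\sum_{\alpha,\alpha'}p_\alpha p_{\alpha'}\,\mathrm{tr}\big((\Pi_\alpha-\Pi_{\alpha'})^2\big).$$

The trace is at least $2$ when $\alpha\ne\alpha'$. Thus

$$\mathcal L\ell\ge k^2+1-\sum_\alpha p_\alpha^2\ge k^2+1-\max_\alpha p_\alpha.$$

*The function $\rho$.* We have $\rho(S)=2\log\det(I+S)-\log\det S$. The derivatives of $\log\det(I+S)$ are given by (23), with $S(I+S)^{-1}$ in place of $\Pi$. If $m$ is the trace of this matrix, then $\mathcal L\log\det(I+S)=2km-m^2\le k^2$. Also, $\mathcal L\log\det S=-N(N-2k)$. Hence $\mathcal L\rho\le2k^2+N(N-2k)\le N^2$. ∎

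# APPENDIX D
## PROOF OF LEMMA 5

We first show that the density of $UX'$ is almost invariant under bounded shifts. We then convert this into an entropy bound. The first step uses the classical smoothing property of projections, proved by the Fourier slice formula. Constants do not depend on $P$.

Let $f$ be the density of $X'/\sqrt P$. Its second moment is bounded. Its entropy is bounded below, because

$$h(Y)-h(X')=I(Z_2;Y)\le I(Z_2;Z)=N\log(1/\varepsilon).$$

The pointwise inequality $-f\log f\le f|x|^2+e^{-|x|^2}$ then gives $\int f\log^+f\le C$. For $a\ge2$, let $\phi=f\,1\{f\le a,\ |x|\le a\}$. It follows that

$$\|f-\phi\|_1\le C/\log a,\qquad\|\phi\|_1\le1,\qquad\|\phi\|_2^2\le a.$$

Let $f_u$ and $\phi_u$ be the densities of the images of $f\,dx$ and $\phi\,dx$ under $x\mapsto ux$. Then $\phi_u$ is supported in the ball of radius $a$, and its Fourier transform is $\hat\phi(u^*\zeta)$. For $z\in\mathbb C^k$, the Cauchy–Schwarz inequality and Plancherel's theorem give

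$$\begin{aligned}\mathrm E\|\phi_U(\cdot-z)-\phi_U\|_1^2&\le C_a|z|^2\int_{\mathbb C^k}|\zeta|^2\,\mathrm E|\hat\phi(U^*\zeta)|^2\,d\zeta\\&=C_a'|z|^2\int_{\mathbb C^N}|\omega|^{2-2(N-k)}|\hat\phi(\omega)|^2\,d\omega.\end{aligned}$$

The equality follows by polar coordinates, since $U^*\zeta$ is uniform on the sphere of radius $|\zeta|$.

On $|\omega|\le1$, the weight in the last integral is integrable and $|\hat\phi|\le1$. On $|\omega|>1$, the weight is at most one, since $N>k$. By Plancherel's theorem, the integral is therefore bounded in terms of $a$. Hence

$$\mathrm E\|f_U(\cdot-z)-f_U\|_1\le2C/\log a+C_a''|z|. \tag{24}$$

Let $G=UZ_2$. This vector is $\mathcal{CN}(0,(1-\varepsilon)I_k)$ and is independent of $(U,X')$. Let $p_u$ and $q_u$ be the densities of $uX'$ and $uY$. Then

$$h(UY|U)-h(UX'|U)=I(G;UY|U)=\mathrm E\,\iota,\qquad\iota=\log\frac{p_U(UY-G)}{q_U(UY)}.$$

The quantity $\tau=\mathrm E(1-e^{-\iota})^+$ is the mean total variation distance between $p_U(\cdot-G)$ and $q_U$. Let $G'$ be an independent copy of $G$. Since $q_u=\mathrm E\,p_u(\cdot-G')$, convexity gives

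$$\tau\le\tfrac12\,\mathrm E\Big\|f_U\Big(\cdot-\frac{G-G'}{\sqrt P}\Big)-f_U\Big\|_1.$$

Applying (24), and letting first $P\to\infty$ and then $a\to\infty$, shows that $\tau\to0$.

The densities $p_u$ and $q_u$ are mixtures of Gaussian densities over the same centers $uX$, with variances $\varepsilon$ and $1$, respectively. The inequality $|y+z|^2\le|y|^2/\varepsilon+|z|^2/(1-\varepsilon)$ therefore implies

$$\iota\le\bar\iota:=k\log(1/\varepsilon)+\frac{|G|^2}{1-\varepsilon}.$$

Finally, $x\le(1+x)(1-e^{-x})$ for $x\ge0$. By the Cauchy–Schwarz inequality,

$$0\le\mathrm E\,\iota\le\mathrm E\big[(1+\bar\iota)(1-e^{-\iota})^+\big]\le\sqrt{\mathrm E(1+\bar\iota)^2}\,\sqrt\tau\to0.$$

This proves the lemma. ∎
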